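\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Sharp criteria for non-local zero eigenvalues]{Sharp decay, sign and existence criteria for non-local Schr\"odinger operators with zero eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Phi(-\Delta)\varphi+V\varphi=0$ on $\R^d$, where $\Phi$ is a Bernstein function varying regularly at zero with index $\alpha/2\in(0,1]$. First we find the exact asymptotics of the potential, in place of the upper bounds of Ascione and L\H orinczi, and show that its sign at infinity switches at the decay exponent $d-\alpha$. Next we prove converse theorems, which recover the asymptotics of $\varphi$ from $V$ without smoothness or decay assumptions on $\varphi$. Then we compute the critical coupling constant for a zero eigenvalue and give a necessary and sufficient integral test at criticality. A threshold potential is identified even for an arbitrary Bernstein function. Finally, we show that positivity cannot be dropped: for $\alpha<2$, slowly decaying negative potentials can have a zero eigenvalue, in contrast with the classical case.
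\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question. Let $\Phi(-\Delta)$ be a Bernstein function of the Laplacian, for instance $(-\Delta)^{\alpha/2}$, and let $\varphi>0$ solve
\begin{equation}\label{eq}
\Phi(-\Delta)\varphi+V\varphi=0\quad\text{in }\R^d .
\end{equation}
How exactly do the behaviours of $V$ and $\varphi$ at infinity determine each other, and for which $V$ can $\varphi$ be square integrable? We first describe the setting and what is known, and then state our answers.

\medskip\noindent
\textbf{Non-local Schr\"odinger operators.}
The operators $H=\Phi(-\Delta)+V$ include the fractional and the massive relativistic Schr\"odinger operators, given by $\Phi(u)=u^{\alpha/2}$ and $\Phi(u)=(u+m^{2/a})^{a/2}-m$. If $V\to0$ at infinity, a square integrable solution of \eqref{eq} is an eigenfunction at the edge of the essential spectrum. The potential then has to be measured against
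\[
\psi(r)=\Phi(r^{-2}),
\]
the kinetic energy at length scale $r$. We mostly assume that $\Phi$ varies regularly at zero with index $\alpha/2$, $0<\alpha\le2$. The massive operators have $\alpha=2$, whatever their order $a$.

\medskip\noindent
\textbf{Behaviour at the spectral edge.}
For $-\Delta+V$ the existence of a zero-energy ground state is well understood. Benguria and Yarur \cite{BY} found the critical tail $3/(4|x|^2)$ in $\R^3$. Hundertmark, Jex and Lange \cite{HJL} obtained $d(4-d)/(4|x|^2)$ in $\R^d$, with all iterated logarithmic corrections; see \cite{J,JS} for moments and for lattice operators. Negative potentials of size $|x|^{-\gamma}$, $0<\gamma<2$, with symbol and virial bounds admit no zero eigenvalue \cite{FS}.

In the non-local case Ascione and L\H orinczi \cite{AL} read \eqref{eq} as a formula for $V$. They take a complete Bernstein function with $\alpha<2$, and $\varphi\asymp|x|^{-2\kappa}$ with $0<2\kappa<d+\alpha$ and a bound on its second differences. Their main decay estimate \cite[Th.~4.3]{AL} is
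\begin{equation}\label{ALbound}
V(x)=\begin{cases}O(\psi(|x|))&\text{if }2\kappa<d,\\ O(\psi(|x|)\log|x|)&\text{if }2\kappa=d,\\ O(\psi(|x|)|x|^{2\kappa-d})&\text{if }2\kappa>d.\end{cases}
\end{equation}
For radially decreasing $\varphi$ and $2\kappa\ge d$ they obtain a matching positive lower bound. For $2\kappa<d$ they give sufficient conditions for either sign, and verify them when $2\kappa$ is near $d$ or $\alpha$ is small \cite[Sect.~6.1]{AL}. The explicit examples quoted in \cite{AL} change sign at $2\kappa=d-\alpha$.

In the opposite direction, Kaleta and L\H orinczi \cite{KL} bound $\varphi$ in terms of $V$ for a class of L\'evy operators that need not be isotropic. Their bounds match up to constants in some regimes and leave gaps in others. For the fractional Laplacian with a Hardy potential, perturbed by terms smaller by a power, precise asymptotics follow from the extension method and the Kelvin transform \cite{FF,FMO}. Absence of embedded eigenvalues under global conditions on $V$ is studied in \cite{ILS}.

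\medskip\noindent
\textbf{Outline of results.}
Let $j$ be the jump kernel of $\Phi(-\Delta)$, and put
\begin{equation}\label{lambda}
M(r)=\int_{|y|<r}\varphi(y)\,dy,\qquad
\lambda(\beta)=2^\alpha\frac{\Gamma(\frac{\beta+\alpha}2)\Gamma(\frac{d-\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{d-\alpha-\beta}2)} .
\end{equation}
For $\alpha=2$ this means $\lambda(\beta)=\beta(d-2-\beta)$.
\begin{trivlist}
\item[\;(1)] \emph{Decay rates.} Let $\alpha<2$, and let $\varphi$ vary regularly with decay exponent $\beta$ and obey the difference bound of \cite{AL}. Theorem \ref{exact} replaces \eqref{ALbound} by
\[
\frac{V(x)}{\psi(|x|)}\to-\lambda(\beta)\quad(\beta<d),\qquad V(x)\sim\frac{j(|x|)M(|x|)}{\varphi(x)}\quad(\beta\ge d).
\]
It also has a version for $\alpha=2$.
\item[\;(2)] \emph{Sign at infinity.} It follows that $V$ is negative at infinity for $0<\beta<d-\alpha$ and positive for $\beta>(d-\alpha)_+$. In Theorem \ref{pinch} we show that the same exponent constrains the sign for every positive bounded solution, with no regularity at all.
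\item[\;(3)] \emph{Decay of eigenfunctions.} If $V=O(\psi)$, then $\varphi$ varies regularly if and only if $V/\psi$ converges in the mean (Theorem \ref{equiv}, with two provisos when $\alpha=2$). In particular, regular variation in (1) is necessary, and asymptotic radial symmetry is a conclusion. Theorems \ref{strong}--\ref{wkb} treat $V/\psi\to\infty$.
\item[\;(4)] \emph{Existence of zero eigenvalues.} The critical value of $V/\psi$ at infinity is
\begin{equation}\label{Cstar}
C^*=-\lambda(d/2)=-2^\alpha\,\Gamma\Big(\frac{d+2\alpha}4\Big)\Big/\Gamma\Big(\frac{d-2\alpha}4\Big).
\end{equation}
Theorem \ref{test} gives a necessary and sufficient integral test, which yields non-local versions of all the corrections in \cite{HJL}. Theorem \ref{general} locates the threshold for every Bernstein function.
\item[\;(5)] \emph{Eigenfunctions with nodes.} For $0<\gamma<\alpha<2$ and $c>0$, Theorem \ref{nodal} provides a smooth potential $V\sim-c|x|^{-\gamma}$ with a zero eigenvalue.
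\end{trivlist}

Several ideas are borrowed. Dilation limits of positive solutions are used for second order operators in \cite{P,FP}. Our choice of scales imitates P\'olya peaks \cite[Sect.~2.5]{BGT}, and the extremal ratio argument in Theorem \ref{equiv} is familiar from positive Liouville theorems. Comparison near infinity follows Agmon \cite{A}, as in \cite{HJL}. The integral test is modelled on Levinson's theorem for ordinary differential equations.

Section 2 collects the scaling and comparison tools. Section 3 passes from $\varphi$ to $V$, and Section 4 from $V$ to $\varphi$. Section 5 deals with existence, and Section 6 with nodes.

\section{Bernstein functions of the Laplacian under dilations}

\subsection{Bernstein functions and jump kernels}
Throughout,
\[
\Phi(u)=\int_{(0,\infty)}(1-e^{-tu})\,\mu(dt),\qquad 0<\int(1\wedge t)\,\mu(dt)<\infty .
\]
We do not require $\Phi$ to be a complete Bernstein function; see \cite{SSV} for background. With $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, the kernel $j(|x|)=\int p_t(x)\mu(dt)$ is positive and decreasing, and $L=\Phi(-\Delta)$ acts by
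\begin{equation}\label{Ldef}
Lf(x)=-\frac12\int_{\R^d}{\rm D}_zf(x)\,j(|z|)\,dz,\qquad {\rm D}_zf(x)=f(x+z)-2f(x)+f(x-z).
\end{equation}
We write $\Omega=\R^d\setminus\{0\}$, $B_r=B_r(0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\omega$ always denotes a unit vector. We fix a smooth, radially non-increasing $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $\chi_T=\chi(\cdot/T)$.

Let $\Phi_R(u)=\Phi(u/R^2)/\psi(R)$. The operator $L_R=\Phi_R(-\Delta)$ has the kernel $j_R(r)=R^dj(Rr)/\psi(R)$, and
\[
L_R[f(R\,\cdot)](y)=(Lf)(Ry)/\psi(R).
\]
The heat kernel satisfies
\begin{equation}\label{heat}
\int(1\wedge|x|^2)p_t(x)\,dx\le C(1\wedge t),\qquad |\nabla^mp_t(x)|\le C_{m,\rho}(1\wedge t)\quad(|x|\ge\rho).
\end{equation}
Since $\Phi_R(1)=1$, it follows that, uniformly in $\Phi$ and $R$,
\begin{equation}\label{univ}
\int(1\wedge|z|^2)j_R(|z|)\,dz\le C,\qquad |j_R^{(m)}(r)|\le C_{m,\rho}\ \ (r\ge\rho),\qquad \|L_Rf\|_\infty\le C\|f\|_{C^2}.
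\end{equation}
In particular, $j(r)\le Cr^{-d}\psi(r)$. The following is in force everywhere except in Section \ref{secgen}.

\begin{assumption}\label{RV}
For some $\alpha\in(0,2]$ we have $\Phi_R(u)\to u^{\alpha/2}$ as $R\to\infty$, for all $u>0$.
\end{assumption}

Put $L_\infty=(-\Delta)^{\alpha/2}$. Its kernel is $j_\infty(r)=Ar^{-d-\alpha}$, where
\[
A=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}|\Gamma(-\frac\alpha2)|}\quad(\alpha<2),\qquad A=0\quad(\alpha=2).
\]
As $\Phi_R(u)\le1+u$, Fourier inversion gives $L_R\eta\to L_\infty\eta$ uniformly for $\eta\in C_c^\infty$, and by \eqref{univ} for $\eta\in C_c^2$. Evaluating at $0$ with $\eta$ supported in $\Omega$, and using \eqref{univ} again, we get $j_R\to j_\infty$ locally uniformly on $(0,\infty)$. This recovers the known relation $j(r)\sim Ar^{-d}\psi(r)$ for $\alpha<2$.

Define
\[
\beta^*=\sup\{q:\ r^qj(r)=O(\psi(r))\text{ as }r\to\infty\}\ge d,\qquad I=(d-\alpha-\beta^*,\beta^*).
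\]
For $\alpha<2$ we have $\beta^*=d$ and $I=(-\alpha,d)$. We call $j$ \emph{exponentially light} if $\int_{|z|>1}e^{a_0|z|}j(|z|)dz<\infty$ for some $a_0>0$. Then $\alpha=2$, $\psi(r)\sim\Phi'(0)r^{-2}$ and $\beta^*=\infty$. These two cases contain the two classes of operators in \cite{AL}.

We use the classical identity (see, e.g., \cite{DKK})
\begin{equation}\label{power}
L_\infty|x|^{-\beta}=\lambda(\beta)|x|^{-\beta-\alpha},\qquad x\in\Omega,\ \beta\in I.
\end{equation}
The function $\lambda$ vanishes at $0$ and $d-\alpha$, and $\lambda(\beta)=\lambda(d-\alpha-\beta)$. Also $\lambda''<0$, as one sees for $\alpha<2$ by differentiating \eqref{Ldef} in $\beta$. Thus $\lambda'<0$ to the right of $(d-\alpha)/2$. We put $c^*=-\lambda(\beta^*-)>0$; note that $c^*=\infty$ if $\alpha<2$ or $j$ is exponentially light.

\subsection{The operator on functions of power growth}
Given $p<q$, let
\[
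w(t)=t^{-p}\vee t^{-q},\qquad w_R(y)=w(|y|\vee R^{-1}),\quad 1\le R\le\infty .
\]
We use Potter's bounds and the theorems of Karamata from \cite[Ch.~1]{BGT} freely.

\begin{lem}\label{conv}
Let $p<q$ belong to $I$.
\begin{enumerate}
\item For every compact $K\subset\Omega$,
\[
\lim_{T\to\infty}\limsup_{R\to\infty}\,\sup_{x\in K}\int_{|y|\notin[1/T,T]}w_R(y)j_R(|x-y|)\,dy=0 .
\]
\item For all large $R\le\infty$ we have $|L_Rf(\omega)|\le C\big(\|f/w_R\|_\infty+\|f\|_{C^2(B_{1/2}(\omega))}\big)$.
\item Let $R_n\to\infty$ or $R_n\equiv\infty$. Let $|f_n|\le Cw_{R_n}$ and $f_n\to f$ locally uniformly in $\Omega$. Then $\int f_nL_{R_n}\eta\to\int fL_\infty\eta$ for $\eta\in C_c^\infty(\Omega)$. If also $f_n\to f$ in $C^2_{\rm loc}(\Omega)$, then $L_{R_n}f_n\to L_\infty f$ locally uniformly in $\Omega$.
\end{enumerate}
If $q<d$, then $w_R$ may be replaced by $w_\infty$.
\end{lem}
\begin{proof}
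Choose $\nu<\beta^*$ with $\nu>q$ and $\nu>d-\alpha-p$. Let $\nu'=d$ if $\nu<d$, and $\nu'\in(\nu,\beta^*)$ otherwise. For $r\ge r_0>0$ and large $R$, Potter's bounds give
\[
j_R(r)\le CR^{d-\nu'}r^{-\nu'}\frac{\psi(Rr)}{\psi(R)}\le CR^{-(\nu-d)_+}r^{-\nu-\alpha}.
\]
Hence $|y|>T$ contributes $O(T^{d-p-\nu-\alpha})$ to the integral in (1). If $q<d$, the region $|y|<1/T$ contributes $O(T^{q-d}+T^{-d})$, also with $w_\infty$ in place of $w_R$. If $q\ge d$, it contributes $O(R^{q-\nu}\log R)$. This proves (1), whose analogue for $R=\infty$ is immediate.

For (2) and (3), split the function by a smooth cut-off near the points in question. The compactly supported part is handled by \eqref{univ} and by $L_R\eta\to L_\infty\eta$. On the other part the operator is convolution with $-j_R$, to which we apply (1), \eqref{univ} and $j_R\to j_\infty$.
\end{proof}

\subsection{Positive solutions}
In Sections 3 and 4 we work under the following assumption, which covers both eigenfunctions and resonances.

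\begin{assumption}\label{sol}
The function $\varphi$ is bounded, continuous and strictly positive, $V$ is real and continuous, and $\int\varphi\,(L\eta+V\eta)=0$ for all $\eta\in C_c^\infty(\R^d)$.
\end{assumption}

Note that $\varphi(R\,\cdot)$ solves $L_Ru+V_Ru=0$, where $V_R(y)=V(Ry)/\psi(R)$. Inequalities involving $L$ are understood in the sense of distributions.

\begin{lem}\label{comp}
\begin{enumerate}
\item Let $F\ge0$ be continuous near $x_0$, with $F(x_0)=0$. If $LF\ge F_1$ near $x_0$ for a continuous $F_1$, then $F_1(x_0)\le0$.
\item Let $W$ and $f$ be continuous and $g>0$ smooth. Suppose that $(L+W)g>0$ and $(L+W)f\ge0$ for $|x|>R$, that $f\ge0$ on $\overline B_R$, and that $\liminf_{|x|\to\infty}f/g\ge0$. Then $f\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Cutting $F$ off away from $x_0$ increases $LF$ near $x_0$, so we may take $F\in C_c$. Let $F^\delta$ be a mollification and $\vartheta(x)=1-\langle x-x_0\rangle^{-2}$. For $\eps>0$, the function $F^\delta+\eps\vartheta$ has a global minimum at a point $x_\delta$, and $x_\delta\to x_0$ as $\delta\to0$. At this point \eqref{Ldef} gives $F_1^\delta(x_\delta)\le LF^\delta(x_\delta)\le\eps\|L\vartheta\|_\infty$. Let $\delta\to0$ and then $\eps\to0$.

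(2) Otherwise $m=-\inf f/g>0$ is attained at some $|x_0|>R$. Then $F=f+mg\ge0$ vanishes at $x_0$, and $LF\ge-WF+m(L+W)g$ contradicts (1).
\end{proof}

We assume nothing about $\Phi$ at infinity, so local elliptic regularity is not available. The following mean value formula takes its place. For $\tau\ge1$, let $G$ be the measure with Fourier transform $(\tau+\Phi_R(|\xi|^2))^{-1}$. For $0<\rho<1/4$ put
\[
k=\chi_{\rho/2}G,\qquad \sigma=(L_R+\tau)\big[(1-\chi_{\rho/2})G\big].
\]

\begin{lem}\label{mean}
The measure $k$ is positive, and, uniformly in $R$ and $\tau$,
\begin{equation}\label{ks}
1-\frac{C_\rho}\tau\le\tau k(\R^d)\le1,\qquad\|\sigma\|_{C^1}\le\frac{C_\rho}\tau,\qquad\sigma=k*j_R\ \text{ outside }\overline B_\rho .
\end{equation}
Every constant multiple $u$ of $\varphi(R\,\cdot)$ satisfies
\begin{equation}\label{mv}
u=\sigma*u+k*\big((\tau-V_R)u\big).
\end{equation}
\end{lem}
\begin{proof}
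The function $\tau/(\tau+\Phi_R)$ is completely monotone. Hence $\tau G=\int p_t\,\pi(dt)$ for a probability measure $\pi$ on $[0,\infty)$, where $p_0=\delta_0$. Moreover, $\int(1-e^{-t})\pi(dt)=1/(1+\tau)$. By \eqref{heat}, on $|x|\ge\rho/2$ the mass of $G$ and the $C^3$ norm of its density are at most $C_\rho\tau^{-2}$. With \eqref{univ} this gives the two estimates. Next, $(L_R+\tau)k=\delta_0-\sigma$, which gives the formula for $\sigma$ outside $\overline B_\rho$. Testing the equation against mollified translates of $k$ yields \eqref{mv}.
\end{proof}

\begin{lem}\label{compact}
Suppose $V=O(\psi)$ at infinity. Let $R_n\to\infty$ and $u_n=\varphi(R_n\,\cdot)/N_n\le Cw_{R_n}$, with $N_n>0$ and $p,q\in I$. Then a subsequence of $(u_n)$ converges locally uniformly in $\Omega$.
\end{lem}
\begin{proof}
Fix a compact $K\subset\Omega$ and take $\tau=1$. By \eqref{mv}, $|u_n-\sigma_n*u_n|\le C_Kk_n(\R^d)$ on $K$, with $C_K$ independent of small $\rho$. The measures $G_n$ converge weakly to the measure with transform $(1+|\xi|^\alpha)^{-1}$, which has no atoms. So $\limsup_nk_n(\R^d)\to0$ as $\rho\to0$.

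Now fix $\rho$. By \eqref{ks}, the contribution of $1/T\le|y|\le T$ to $\sigma_n*u_n$ is Lipschitz uniformly in $n$. By \eqref{ks} and Lemma \ref{conv}(1), the rest is small on $K$ for large $T$ and $n$. Thus, up to arbitrarily small uniform errors for large $n$, the $u_n$ are equi-Lipschitz on $K$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\section{Decay and sign of the potentials at infinity}

\subsection{Exact decay rates}
We say that $\varphi$ is \emph{regularly varying with exponent $\beta$} if $\varphi(x)\sim\phi(|x|)$ for a function $\phi$ regularly varying at infinity with index $-\beta$. Equivalently,
\begin{equation}\label{reg}
\varphi(Ry)/\varphi(R\omega)\to|y|^{-\beta}\qquad(R\to\infty),
\end{equation}
uniformly in $\omega$ and locally uniformly in $y\in\Omega$. Then $\beta\ge0$, and by Potter's bounds the ratio is at most $Cw_R(y)$ whenever $p<\beta<q$. The difference condition assumed in \cite[Th.~4.3]{AL} reads, for some $C_1\in(0,1)$,
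\begin{equation}\label{Z}
|{\rm D}_z\varphi(x)|\le C\varphi(x)\frac{|z|^2}{|x|^2}\qquad\text{for }|z|\le C_1|x|\text{ and large }|x| .
\end{equation}

\begin{thm}\label{exact}
Let Assumptions \ref{RV}--\ref{sol} hold.
\begin{enumerate}
\item Let $\alpha<2$. If \eqref{Z} holds and $\varphi$ is regularly varying with exponent $\beta<d$, then $V(x)/\psi(|x|)\to-\lambda(\beta)$.
\item Let $\alpha<2$. If \eqref{Z} holds and $\varphi(x)\asymp\phi(|x|)$, with $\phi$ regularly varying of index $-\beta\le-d$, then $V(x)\sim j(|x|)M(|x|)/\varphi(x)$.
\item Let $\alpha\le2$. If \eqref{reg} holds in $C^2_{\rm loc}(\Omega)$ with $\beta<\beta^*$, then $V(x)/\psi(|x|)\to-\lambda(\beta)$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case $L\varphi$ is given by \eqref{Ldef} and is continuous for large $|x|$, so \eqref{eq} holds there pointwise. Write $x=R\omega$. Part (3) follows from Lemma \ref{conv}(3) and \eqref{power}.

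\emph{Part (1).} For $u_R=\varphi(R\,\cdot)/\varphi(x)$ we have $V(x)/\psi(R)=\frac12\int{\rm D}_zu_R(\omega)j_R(|z|)dz$. By \eqref{Z}, and \eqref{univ} at scale $\delta R$, the region $|z|<\delta$ contributes at most
\[
C\delta^2\psi(\delta R)/\psi(R)\to C\delta^{2-\alpha}.
\]
By \eqref{reg} and Lemma \ref{conv}(1), the integral over $|z|>\delta$ tends to the same integral formed with $|y|^{-\beta}$ and $j_\infty$. Let $\delta\to0$ and use \eqref{power}.

\emph{Part (2).} Karamata's theorem gives $R^d\phi(R)=o(M(R))$, so $M$ is slowly varying. Put $u_R=R^d\varphi(R\,\cdot)/M(R)$. For every small $\delta>0$ we have $\int_{B_\delta}u_R\to1$ and $\sup_{|y|\ge\delta}u_R\to0$. Also, $|{\rm D}_zu_R(\omega)|\le o(1)|z|^2$ for $|z|\le C_1$. Hence by \eqref{univ}
\[
\frac{R^dV(x)\varphi(x)}{\psi(R)M(R)}=-L_Ru_R(\omega)=\int_{B_\delta}u_R(y)j_R(|\omega-y|)\,dy+o(1).
\]
Letting $R\to\infty$ and then $\delta\to0$, we obtain the limit $A$. It remains to recall that $j(R)\sim AR^{-d}\psi(R)$.
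\end{proof}

\begin{cor}\label{rates}
Let $\alpha<2$, let \eqref{Z} hold, and let $\varphi(x)\sim a|x|^{-2\kappa}$ with $a,\kappa>0$. Then
\[
\frac{V(x)}{\psi(|x|)}=\begin{cases}-\lambda(2\kappa)+o(1)&\text{if }2\kappa<d,\\ (A|\mathbb S^{d-1}|+o(1))\log|x|&\text{if }2\kappa=d,\\ (A\|\varphi\|_1/a+o(1))\,|x|^{2\kappa-d}&\text{if }2\kappa>d.\end{cases}
\]
In particular, $V$ is negative at infinity if $2\kappa<d-\alpha$, and positive if $2\kappa>d-\alpha$.
\end{cor}

\begin{rmk}
The proof of Theorem \ref{exact} uses continuity and the equation only outside a ball. So Corollary \ref{rates} applies under the hypotheses of \cite[Ths.~6.2--6.3]{AL}, and removes the numerical conditions imposed there. For exponentially light $j$, part (3) gives $|x|^2V(x)\to\Phi'(0)\beta(\beta+2-d)$ for every $\beta\ge0$, where \cite[Ths.~4.4--4.5]{AL} give the order of magnitude.
\end{rmk}

\subsection{Sign without regularity assumptions}
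Every positive bounded function has a decay order
\[
\ord\varphi=\sup\Big\{p:\int_{|x|>1}\varphi(x)|x|^{p-d}dx<\infty\Big\}\in[0,\infty].
\]
If $\varphi\asymp|x|^{-2\kappa}$, then $\ord\varphi=2\kappa$.

\begin{thm}\label{pinch}
Let Assumptions \ref{RV}--\ref{sol} hold.
\begin{enumerate}
\item If $\beta=\ord\varphi<\beta^*$, then
\[
\liminf_{|x|\to\infty}\frac{V(x)}{\psi(|x|)}\le-\lambda(\beta)\le\limsup_{|x|\to\infty}\frac{V(x)}{\psi(|x|)} .
\]
\item If $\limsup V/\psi<c^*$, then $\varphi\ge\eps\langle x\rangle^{-q}$ for some $\eps>0$ and $q<\beta^*$. In particular, $\ord\varphi<\beta^*$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Otherwise, for some $\delta>0$, the function $V/\psi+\lambda(\beta)$ has one sign and modulus at least $2\delta$ outside a ball. Put $\gamma=d-\alpha-\beta\in I$ and
\[
\eta_S(x)=(1-\chi(x))\,|x|^{-\gamma+\eps}\big(1+|x|^2/S^2\big)^{-\eps},\qquad S\ge1 .
\]
Fix $p<\gamma<q$ in $I$. For small $\eps$ and large $R$, the functions $\eta_S(R\,\cdot)/\eta_S(R\omega)$ are bounded by $w_R$. They tend to $|y|^{-\gamma}$ in $C^2_{\rm loc}(\Omega)$ as $(\eps,R)\to(0,\infty)$, uniformly in $S$. Since $\lambda(\gamma)=\lambda(\beta)$, Lemma \ref{conv}(3) provides $\eps>0$ and $R_1$ such that
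\begin{equation}\label{almost}
|L\eta_S-\lambda(\beta)\psi\eta_S|\le\delta\psi\eta_S\qquad\text{for }|x|\ge R_1,\ S\ge1 .
\end{equation}
By the definition of $\beta$, the integral $\int\varphi\psi\eta_S$ is finite, and it tends to infinity with $S$.

Test the equation against $\eta_S\chi_T$. By Lemma \ref{conv}(2), $|L(\eta_S\chi_T)|\le C\psi\eta_S$ outside a ball, uniformly in $T$. As $V/\psi$ is bounded on one side at infinity, dominated and monotone convergence give $\int\varphi(L\eta_S+V\eta_S)=0$. Enlarging $R_1$ if necessary, we conclude from \eqref{almost} that
\[
\delta\int_{|x|>R_1}\varphi\psi\eta_S\le\int_{B_{R_1}}\varphi\,|L\eta_S+V\eta_S| .
\]
The right-hand side is bounded in $S$, a contradiction.

(2) Choose $q\in(0,\beta^*)$ and $c'>0$ with $\limsup V/\psi<c'<-\lambda(q)$. Put $W=c'\psi$ outside the unit ball. Outside a larger ball $(L+W)\varphi\ge0$, and $(L+W)\langle x\rangle^{-q}\le0$ by Lemma \ref{conv}(3). Apply Lemma \ref{comp}(2) to $f=\varphi-\eps\langle x\rangle^{-q}$ and $g=1$.
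\end{proof}

\begin{cor}\label{sign}
If $V\le0$ outside a ball, then $\ord\varphi\le(d-\alpha)_+$. If $V\ge0$ outside a ball, then $\ord\varphi=0$ or $\ord\varphi\ge d-\alpha$. If $V=o(\psi)$, then $\ord\varphi\in\{0,d-\alpha\}$.
\end{cor}

Thus, for $2\kappa\ne d-\alpha$, there is no $\varphi$ for which the first bound in \eqref{ALbound} improves to $o(\psi)$.

\section{Decay of the eigenfunctions at infinity}

\subsection{Potentials of the order of the symbol}
We say that $V/\psi$ \emph{converges in the mean} to $c$ if $V_R\to c|y|^{-\alpha}$ in the sense of distributions on $\Omega$. This is the case if $V(x)/\psi(|x|)\to c$.

\begin{thm}\label{equiv}
Let Assumptions \ref{RV}--\ref{sol} hold, with $V=O(\psi)$ and $\limsup V/\psi<c^*$. If $(d,\alpha)=(1,2)$, suppose that $\varphi$ is even. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $V/\psi$ converges in the mean to a constant $c$;
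\item[(b)] $\varphi$ is regularly varying with some exponent $\beta$.
\end{enumerate}
In this case $0\le\beta<\beta^*$ and $c=-\lambda(\beta)$.
\end{thm}

The proof uses two facts about the limit equation
\begin{equation}\label{limit}
L_\infty u+c|y|^{-\alpha}u=0\quad\text{in }\Omega .
\end{equation}

\begin{lem}\label{liou}
Let $u$ be a continuous distributional solution of \eqref{limit} with $0\le u\le Cw_\infty$, where $p,q\in I$. If $(d,\alpha)=(1,2)$, let $u$ be even. Then $u\equiv0$ in each of the following cases:
\begin{enumerate}
\item $u$ vanishes at some point;
\item $u\le C|y|^{-s}$ for some $s\in I$ with $\lambda(s)\ne-c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\alpha=2$ this is the strong maximum principle. Let $\alpha<2$, $u(y_0)=0$ and $u\not\equiv0$. Take a continuous $v\not\equiv0$ with $0\le v\le u$ and compact support away from $y_0$. Near $y_0$ we have $L_\infty(u-v)=-c|y|^{-\alpha}u+j_\infty*v$. This is positive at $y_0$, contrary to Lemma \ref{comp}(1).

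(2) Let $\eta=|y|^{s+\alpha-d+\eps}\langle y\rangle^{-2\eps}$, so that $\int u|y|^{-\alpha}\eta<\infty$. Given $\delta>0$, homogeneity and the argument for \eqref{almost} show that, for small $\eps$,
\[
\big|L_\infty\eta-\lambda(s)|y|^{-\alpha}\eta\big|\le\delta|y|^{-\alpha}\eta\quad\text{on }\Omega .
\]
Test \eqref{limit} against $\eta\chi_T(1-\chi_{1/T})$ and let $T\to\infty$. Lemma \ref{conv}(2) supplies the majorant $Cu|y|^{-\alpha}\eta$. We obtain $(|\lambda(s)+c|-\delta)\int u|y|^{-\alpha}\eta\le0$, and so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Suppose (b). Then $\beta<\beta^*$ by Theorem \ref{pinch}(2). For $u_R=\varphi(R\,\cdot)/\varphi(R\omega)$ and $\eta\in C_c^\infty(\Omega)$, Lemma \ref{conv}(3) gives
\[
\int V_Ru_R\eta=-\int u_RL_R\eta\to-\lambda(\beta)\int|y|^{-\beta-\alpha}\eta .
\]
The $V_R$ are locally uniformly bounded and $u_R\to|y|^{-\beta}$ locally uniformly. So (a) holds with $c=-\lambda(\beta)$.

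Now suppose (a). By Lemma \ref{conv}(3), every limit furnished by Lemma \ref{compact} solves \eqref{limit}. Let $\beta=\sup\{s:\langle x\rangle^s\varphi\text{ is bounded}\}$. By Theorem \ref{pinch}(2), $0\le\beta<\beta^*$. Take any $p<\beta<q$ in $I$ that are not roots of $\lambda=-c$; they can be chosen arbitrarily close to $\beta$.

\medskip\noindent\emph{Step 1: choice of scales.}
Since $|x|^p\varphi\to0$, the maximum
\[
Q(R)=\max_x\frac{\varphi(x)}{w\big((|x|\vee1)/R\big)}
\]
is attained at a point $x_R$. Put $S=|x_R|\vee1$. We claim that $S\asymp R$ as $R\to\infty$.

For $1\le|x|\le R$ we have $Q(R)R^q\ge|x|^q\varphi(x)$, so $Q(R)R^q\to\infty$. If $S\le R$, then $Q(R)R^q=\varphi(x_R)S^q$. Hence $S\to\infty$ in any case. Since $w(st)\le w(s)w(t)$,
\[
\frac{\varphi(Sy)}{\varphi(x_R)}\le\frac{w\big((|y|\vee S^{-1})S/R\big)}{w(S/R)}\le w_S(y).
\]
The left-hand side equals $1$ at a point of the unit sphere. By Lemma \ref{compact}, along a subsequence it converges to a non-zero solution $u\ge0$ of \eqref{limit}. If $S/R\to\infty$ along this sequence, the middle term gives $u\le|y|^{-p}$. If $S/R\to0$, it gives $u\le|y|^{-q}$. Both contradict Lemma \ref{liou}(2), which proves the claim.

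\medskip\noindent\emph{Step 2: a uniform bound.}
The functions $\varphi(R\,\cdot)/Q(R)$ are bounded by $w_R$. By Step 1 their limit points are non-zero, and by Lemma \ref{liou}(1) strictly positive. Therefore $\min_\omega\varphi(R\omega)\ge Q(R)/C$ for large $R$, that is,
\begin{equation}\label{potter}
\varphi(Ry)\le C_{p,q}\,\varphi(R\omega)\,w_R(y).
\end{equation}

\medskip\noindent\emph{Step 3: identification of the limits.}
Let $\mathcal T=tO$, with $t>0$ and $O$ orthogonal. By \eqref{potter},
\[
\theta=\limsup_{|x|\to\infty}\frac{\varphi(\mathcal Tx)}{\varphi(x)}\in(0,\infty).
\]
Choose $x_n=R_n\omega_n$ realizing this limit, with $\omega_n\to\omega$ and $\varphi(R_n\,\cdot)/\varphi(x_n)\to u$. Then $\theta u-u\circ\mathcal T$ is a non-negative solution of \eqref{limit} that vanishes at $\omega$. By Lemma \ref{liou}(1) it vanishes identically. Together with \eqref{potter} this gives
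\[
\theta^i=u(\mathcal T^i\omega)\le C_{p,q}\,w(t^i),\qquad i\in\mathbb Z .
\]
Letting $i\to\pm\infty$ and then $p,q\to\beta$, we find $\theta=t^{-\beta}$.

Consequently, every limit point $v$ of $\varphi(R\,\cdot)/\varphi(R\omega)$ satisfies $v\circ\mathcal T\le t^{-\beta}v$ for all $\mathcal T$. Using $\mathcal T^{-1}$ we get equality, so $v=|y|^{-\beta}$. This is \eqref{reg}.
\end{proof}

\begin{rmk}
If $\varphi\in L^2$, then $\beta$ is the unique root of $\lambda(\beta)=-c$ in $[d/2,\beta^*)$. If $(d,\alpha)=(1,2)$, $V/\psi\to c<c^*$ and $\varphi$ is not even, the theorem applies to $\varphi(x)+\varphi(-x)$, whose potential is a convex combination of $V(x)$ and $V(-x)$.
\end{rmk}

\subsection{Slower decay for regularly varying jump kernels}
The next result is a converse of Theorem \ref{exact}(2). In the present class of operators it turns the corresponding bounds of \cite{KL} into asymptotic equalities.

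\begin{thm}\label{strong}
Let Assumptions \ref{RV}--\ref{sol} hold with $\alpha<2$. Suppose that $V/\psi\to\infty$, and that $V(y)/V(x)\to1$ whenever $|x|\to\infty$ and $|y-x|=o(|x|)$. Then $M$ is slowly varying and
\begin{equation}\label{jMV}
\varphi(x)\sim\frac{j(|x|)M(|x|)}{V(x)} .
\end{equation}
If $j/V$ is integrable at infinity, then $\varphi\in L^1$ and $\varphi\sim\|\varphi\|_1\,j/V$. Otherwise $\log M(r)\sim\int_{r_0<|x|<r}j/V$ for large fixed $r_0$.
\end{thm}
\begin{proof}
\emph{Step 1.} Fix $\gamma\in((d-\alpha)_+,d)$, and let $\eta=(1-\chi_{1/2})|x|^{-\gamma}$ and $\eta^R=\eta(\cdot/R)$. By \eqref{univ}, $|L\eta^R|\le C\psi(R)$ everywhere. By Lemma \ref{conv}(2), $|L\eta^R|\le C\psi\eta^R$ for $|x|\ge R$. Since $\int\varphi\psi\eta^R<\infty$, we may test against $\eta^R$ as in Theorem \ref{pinch}, which gives
\[
\int V\varphi\eta^R\le C\psi(R)M(R)+C\int_{|x|>R}\varphi\psi\eta^R .
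\]
As $V/\psi\to\infty$, the last integral is $o(\psi(R)M(R))$. In particular, $M(2R)\sim M(R)$. Using also $j(r)\le Cr^{-d}\psi(r)$, we see that $u_R=R^d\varphi(R\,\cdot)/M(R)$ satisfies, for every $\delta>0$,
\begin{equation}\label{conc}
\int_{B_\delta}u_R\to1,\qquad\int_{|y|>\delta}u_R(y)j_R(|y|)\,dy\to0 .
\end{equation}

\medskip\noindent\emph{Step 2.} Fix $\rho$, and let $\tau_-$ and $\tau_+$ be the minimum and maximum of $V_R$ on $\overline B_\rho(\omega)$. Both tend to infinity. Let $\sigma_\pm$ be the corresponding kernels. By \eqref{mv},
\[
(\sigma_+*u_R)(\omega)\le u_R(\omega)\le(\sigma_-*u_R)(\omega).
\]
By \eqref{ks} and the regular variation of $j$, we have $|\tau_\pm\sigma_\pm(\omega-y)|\le C_\rho\,j_R(|y|)$ for all $y$ and large $R$. For small $\delta$ and $|y|<\delta$, the same quantity lies between $(1-o(1))j_R(1+\rho+\delta)$ and $j_R(1-\rho-\delta)$. Hence \eqref{conc} yields
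\[
\limsup_{R\to\infty}\tau_-u_R(\omega)\le A(1-\rho)^{-d-\alpha},\qquad\liminf_{R\to\infty}\tau_+u_R(\omega)\ge A(1+\rho)^{-d-\alpha},
\]
uniformly in $\omega$. By the assumption on $V$, the ratios $\tau_\pm/V_R(\omega)$ are close to $1$ for small $\rho$ and large $R$. Letting $\rho\to0$ proves \eqref{jMV}. Finally, \eqref{jMV} gives $M'(r)/M(r)\sim\int_{|x|=r}j/V$, and integration yields the last two claims.
\end{proof}

\subsection{Slower decay for exponentially light jump kernels}

\begin{thm}\label{wkb}
Let Assumption \ref{sol} hold and let $j$ be exponentially light. If $V(x)\sim c|x|^{2\gamma-2}$ with $c>0$ and $0<\gamma<1$, then $\log\varphi(x)\sim-\gamma^{-1}\sqrt{c/\Phi'(0)}\,|x|^\gamma$.
\end{thm}
\begin{proof}
Let $h=\exp(-a\langle x\rangle^\gamma)$ with $a>0$. For fixed $z$, Taylor's formula gives
\[
|x|^{2-2\gamma}\,{\rm D}_zh(x)/h(x)=a^2\gamma^2(z\cdot x/|x|)^2+o(1).
\]
The left-hand side is bounded by $C|z|^2e^{a_0|z|/2}$. This follows from Taylor's formula if $|z|\le|x|/2$, and from $h\le1$ otherwise. Since $\frac12\int(z\cdot\omega)^2j(|z|)dz=\Phi'(0)$, dominated convergence yields
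\[
(L+V)h=\big(c-\Phi'(0)a^2\gamma^2+o(1)\big)|x|^{2\gamma-2}h .
\]
Also, $(L+V)\langle x\rangle>0$ outside a ball, by Lemma \ref{conv}(2). Apply Lemma \ref{comp}(2) with $g=\langle x\rangle$. It gives $\varphi\le Ch$ if $\Phi'(0)a^2\gamma^2<c$, and $\varphi\ge h/C$ if $\Phi'(0)a^2\gamma^2>c$.
\end{proof}

\section{Existence of zero eigenvalues}

The existence of a zero eigenvalue is unstable under changes of $V$ on a compact set, so we ask which tails permit one. We call a bounded continuous $W$ \emph{binding} if there is a bounded continuous $V$, equal to $W$ outside a ball, such that $H=L+V$ has a bounded, continuous, strictly positive eigenfunction in $L^2$ with eigenvalue zero. The following lemma does not use Assumption \ref{RV}.

\begin{lem}\label{exist}
Let $W$ be bounded and continuous, and let $h_+>0$ be smooth with finite $C^2$ norm. Suppose $(L+W)h_+\ge0$ outside a ball. Then Assumption \ref{sol} holds with some $\varphi\le h_+$ and some $V$ equal to $W$ outside a ball. If $h_+\in L^2$, then $W$ is binding.
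\end{lem}
\begin{proof}
Take $\zeta=\chi_T$ and $U=W+N\zeta$, with $T$ and $N$ so large that $(L+U)h_+\ge\zeta$ everywhere. Let $\tau>\|U\|_\infty$, and let $G$ be the resolvent kernel of $L$ at $\tau$. As in Lemma \ref{mean}, $G=a\delta_0+G_1$, with $a\ge0$ and a strictly positive $G_1\in L^1$.

The map $f\mapsto G*((\tau-U)f+\zeta)$ preserves order and sends $h_+$ below itself. Its iterates starting from $0$ increase to a fixed point $\varphi$ with $0<\varphi\le h_+$. In the identity
\[
(1-a(\tau-U))\varphi=a\zeta+G_1*((\tau-U)\varphi+\zeta)
\]
the right-hand side is continuous and positive, so $\varphi$ is continuous. We have $(L+U)\varphi=\zeta$, and we put $V=U-\zeta/\varphi$. If $h_+\in L^2$, then $\varphi\in G*L^2$, which is the domain of $L$.
\end{proof}

\subsection{An integral test}
For $0<\beta<d$ define
\[
\Lambda(r,\beta)=|x|^\beta\,(L|\cdot|^{-\beta})(x),\qquad|x|=r .
\]
By Lemma \ref{conv}(3), $\Lambda(r,\beta)/\psi(r)\to\lambda(\beta)$ locally uniformly in $\beta$. We describe a potential by its local exponent $\beta(r)$, which approximately solves $\Lambda(r,\beta(r))=-W$.

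\begin{thm}\label{test}
Let $\beta:[1,\infty)\to(0,d)$ have bounded variation and a limit $\beta_\infty\in\big(\frac{(d-\alpha)_+}2,d\big)$. Let $W$ be bounded and continuous, and suppose that outside a ball
\[
|W(x)+\Lambda(|x|,\beta(|x|))|\le\psi(|x|)\,\eps(|x|),
\]
where $\eps>0$ is non-increasing and $\int_1^\infty\eps(r)\frac{dr}r<\infty$. Put $h(r)=\exp\big(-\int_1^r\beta(t)\frac{dt}t\big)$.
\begin{enumerate}
\item If Assumption \ref{sol} holds and $V\le W$ outside a ball, then $\varphi(x)\ge h(|x|)/C$ for $|x|\ge1$.
\item If $W_1$ is bounded and continuous and $W_1\ge W$ outside a ball, then Assumption \ref{sol} holds for some $V$ equal to $W_1$ outside a ball, with $\varphi(x)\le Ch(|x|)$ for $|x|\ge1$.
\end{enumerate}
In particular, $W$ is binding if and only if $\int_1^\infty h(r)^2r^{d-1}dr<\infty$.
\end{thm}
\begin{proof}
We construct a subsolution and a supersolution, both comparable with $h$. Fix $0<p<\beta_\infty<q<d$. Let $K$ be a real number of large modulus and $\delta=1/|K|$.

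\medskip\noindent\emph{Step 1: a majorant of the errors.}
Changing $\beta$ on a bounded interval changes $h$ by bounded factors. So we may assume that $b(s)=\beta(e^s)$ is defined on $\R$, is constant for $s\le0$, and has total variation at most $\delta$. Let
\[
E(s)=\int_\R\frac{|db|(t)}{\cosh\delta(s-t)}+\int_0^\infty\frac{\eps(e^t)\,dt}{\cosh\delta(s-t)} .
\]
The function $E$ is smooth, positive and integrable, tends to zero, and satisfies $|E'|\le\delta E$. Moreover, $\eps(e^s)\le2E(s)$ for $s\ge1$, and $|b(s+t)-b(s)|\le e^{\delta|t|}E(s)$. Let $\tilde b$ be a mollification of $b$ at scale one. Then, with $C$ independent of $K$,
\[
|\tilde b(s+t)-b(s)|+|\tilde b'(s+t)|\le Ce^{\delta|t|}E(s).
\]
It follows that
\[
h_K(x)=\exp\Big(-\int_0^{\log|x|}(\tilde b+KE)\Big)
\]
is comparable with $h(|x|)$ for $|x|\ge1$.

\medskip\noindent\emph{Step 2: the action of $L$ on $h_K$.}
Write $x=R\omega$, $s=\log R$ and $t=\log|y|$. Then $h_K(Ry)/h_K(x)=|y|^{-b(s)}e^{-Z(t)}$, where
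\[
Z(t)=\int_0^t\big(\tilde b(s+t')-b(s)+KE(s+t')\big)dt'=E(s)\big(Kt+Y(t)\big).
\]
Since $\delta|K|=1$, Step 1 gives $|Y|+|Y'|+|Y''|\le C(1+t^2)e^{\delta|t|}$, with $C$ independent of $K$. Also $|Z|\le\delta|t|+C_K$. Therefore
\[
|e^{-Z}-1+Z|\le C_KE(s)^2(1+t^4)e^{3\delta|t|},
\]
and for bounded $t$ the first two derivatives of $e^{-Z}-1+Z$ are $O_K(E(s)^2)$. For small $\delta$ we have $|y|^{-b(s)}(1+t^4)e^{3\delta|t|}\le Cw_\infty(y)$.

Differentiating \eqref{power} in $\beta$ gives $L_\infty[|y|^{-\beta}\log|y|](\omega)=-\lambda'(\beta)$. Thus Lemma \ref{conv}(2)--(3) yields
\[
\frac{Lh_K(x)}{h_K(x)}-\Lambda(R,\beta(R))=\psi(R)L_R\big[|y|^{-b(s)}(e^{-Z}-1)\big](\omega)=\psi(R)E(s)\big(K\lambda'(\beta_\infty)+O(1)\big),
\]
where $O(1)$ is bounded independently of $K$ once $R\ge R(K)$. By the assumption on $W$,
\[
(L+W)h_K=\psi Eh_K\big(K\lambda'(\beta_\infty)+O(1)\big).
\]
Now replace $h_K$ inside $B_1$ by a smooth positive function. This changes $Lh_K$ by $O(|x|^{-d}\psi)$, which is negligible because $Eh_K\ge|x|^{-\beta_\infty-2\delta}/C_K$. Recall that $\lambda'(\beta_\infty)<0$. Taking $K$ large and positive, and then large and negative, we obtain smooth positive $h_-$ and $h_+$, comparable with $h$ at infinity, such that
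\[
(L+W)h_-\le0\le(L+W)h_+\quad\text{outside a ball}.
\]

\medskip\noindent\emph{Step 3: conclusion.}
Part (2) follows from Lemma \ref{exist}. For (1), let $g=\langle x\rangle^{-p'}$ with $(d-\alpha)_+/2<p'<\beta_\infty$. Then
\[
(L+W)g=\big(\lambda(p')-\lambda(\beta_\infty)+o(1)\big)\psi g>0
\]
outside a ball, and $h_-=o(g)$. Apply Lemma \ref{comp}(2) to $\varphi-h_-/C$.
\end{proof}

\begin{cor}\label{crit}
Let $W$ be bounded and continuous, and let $C^*$ be given by \eqref{Cstar}.
\begin{enumerate}
\item If $\liminf W/\psi>C^*$, then $W$ is binding. If $\limsup W/\psi<C^*$, it is not.
\item Let $\Phi(u)=u^{\alpha/2}$ with $\alpha<2$, or let $j$ be exponentially light. With $\log_i$ the $i$-fold logarithm, put $\ell_i(r)=(\log r\cdots\log_ir)^{-1}$ and
\[
W_{m,\epsilon}=\psi\cdot\Big(C^*+\frac{|\lambda'(d/2)|}2\big(\ell_1+\dots+\ell_m+\epsilon\,\ell_m\big)\Big),\qquad m\ge1 .
\]
If $W\ge W_{m,\epsilon}$ outside a ball for some $\epsilon>0$, then $W$ is binding. If $W\le W_{m,0}$ outside a ball, it is not.
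\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{test} with a constant exponent slightly above or below $d/2$. In (2) we have $\Lambda(r,\beta)=\psi(r)(\lambda(\beta)+O(r^{-2}))$. This is \eqref{power} in the first case, and follows from a fourth order Taylor expansion in \eqref{Ldef} in the second. So Theorem \ref{test} applies to $W_{m,\epsilon}$, with
\[
\beta(r)=\tfrac12(d+\ell_1+\dots+\ell_m+\epsilon\,\ell_m),\qquad\eps(r)=C(\log r)^{-2}
\]
for large $r$. Then $h^2r^{d-1}\asymp r^{-1}\ell_m(\log_mr)^{-\epsilon}$, which is integrable exactly when $\epsilon>0$.
\end{proof}

\begin{rmk}
For $\alpha=2$ we have $C^*=d(4-d)/4$ and $|\lambda'(d/2)|=2$, the constants of \cite{HJL}. For $\sqrt{-\Delta}$ in dimensions $1,2,3$ the critical couplings are $\frac12,0,-\frac12$. The sign of $C^*$ is that of $2\alpha-d$. In particular, compactly supported potentials with a positive zero-energy eigenfunction exist for $d>2\alpha$ and do not exist for $d<2\alpha$; compare the question in \cite[Rem.~4.1(3)]{AL}.

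The exponent $d-\alpha$, left out in Corollary \ref{rates}, does not determine the sign. For $\Phi(u)=u^{\alpha/2}$ with $d>\alpha$, and any $\gamma>\alpha$, Theorem \ref{test} gives solutions $\varphi\asymp|x|^{\alpha-d}$ for each of the tails $0$ and $\pm|x|^{-\gamma}$.
\end{rmk}

\subsection{Arbitrary Bernstein functions}\label{secgen}
Without regular variation there need not be a critical constant, but there is still a threshold potential.

\begin{thm}\label{general}
Let $\Phi$ be as in Section 2.1, without Assumption \ref{RV}, and put $V_*(x)=-\Lambda(|x|,d/2)$. There is a constant $K=K(d)$ such that the following holds for bounded continuous $W$.
\begin{enumerate}
\item If $W\le V_*$ outside a ball, then $W$ is not binding.
\item If $W\ge V_*+K\psi(|x|)/\log|x|$ outside a ball, then $W$ is binding.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose $H\varphi=0$ with $0<\varphi\in L^2$, and $V\le V_*$ outside a ball. The semigroup $e^{-tH}$ preserves positivity and fixes $\varphi$, so $H\ge0$ by the Schur test.

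Let $h=(1-\chi_{1/2})|x|^{-d/2}+N\eta$, where $\eta\ge0$ is a non-zero smooth radial function supported in $B_4\setminus B_2$. For $|x|\ge5$, monotonicity of $j$ gives
\[
Lh-L|x|^{-d/2}\le(C-N/C)\,j(|x|-1).
\]
So for large $N$ we have $(L+V)h\le0$ outside some $B_{R_1}$. Choose $\eps>0$ such that $F=\eps h-\varphi<0$ on $\overline B_{R_1}$, and write $F=v-F_-$ with $v=F_+$.

The function $\chi_R^2v$ has compact support and lies in the form domain of $L$, and $\int\chi_R^2v\,(L+V)F\le0$. Write $\int f_1Lf_2=\frac12\iint(f_1(x)-f_1(y))(f_2(x)-f_2(y))j(|x-y|)\,dx\,dy$, and use the identity
\begin{multline*}
(F(x)-F(y))\big((\chi_R^2v)(x)-(\chi_R^2v)(y)\big)=\big((\chi_Rv)(x)-(\chi_Rv)(y)\big)^2\\-v(x)v(y)(\chi_R(x)-\chi_R(y))^2+F_-(x)(\chi_R^2v)(y)+F_-(y)(\chi_R^2v)(x).
\end{multline*}
The first term on the right, together with the potential, gives the quadratic form of $H$ at $\chi_Rv$, which is non-negative. Since $v\le C|x|^{-d/2}$, rescaling yields
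\[
\iint F_-(x)(\chi_R^2v)(y)j(|x-y|)\,dx\,dy\le C\psi(R)\iint\frac{(\chi(x)-\chi(y))^2}{|x|^{d/2}|y|^{d/2}}j_R(|x-y|)\,dx\,dy .
\]
The last integral is bounded in $R$ by \eqref{univ}, and $\psi(R)\to0$. As $F_->0$ on a ball and $j>0$, we get $v=0$. Thus $\varphi\ge\eps h\notin L^2$, a contradiction.

(2) Let $h_+>0$ be smooth and equal to $|x|^{-d/2}/\log|x|$ for $|x|\ge2$. Put $f_R(y)=h_+(Ry)/h_+(R\omega)-|y|^{-d/2}$. Considering $|y|\ge R^{-1/2}$ and $|y|<R^{-1/2}$ separately, we find
\[
|f_R(y)|\le\frac{C|y|^{-d/2}(1+\log^2|y|)}{\log R},\qquad\|f_R\|_{C^2(B_{1/2}(\omega))}\le\frac C{\log R}.
\]
By \eqref{univ}, $|L_Rf_R(\omega)|\le K/\log R$ with $K=K(d)$. This says that $|Lh_+/h_++V_*|\le K\psi/\log|x|$ outside a ball. Since $h_+\in L^2$, Lemma \ref{exist} applies.
\end{proof}

By Corollary \ref{crit}(2), the order $\psi/\log|x|$ of the gap between (1) and (2) cannot be reduced.

\section{Eigenfunctions with nodes}

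One might hope that the criteria above survive for eigenfunctions that change sign, at least for slowly decaying negative potentials, where the classical operator has no zero eigenvalue \cite{FS}. This is false for every $\alpha<2$.

\begin{thm}\label{nodal}
Let Assumption \ref{RV} hold with $\alpha<2$, and let $0<\gamma<\alpha$ and $c>0$. There is a smooth, bounded, radial, real potential $V$ such that zero is an eigenvalue of $L+V$ and
\begin{equation}\label{symbol}
\partial^m\big(V(x)+c|x|^{-\gamma}\big)=o(|x|^{-\gamma-|m|})\qquad\text{for every multi-index }m .
\end{equation}
The eigenfunction is radial and changes sign across exactly one sphere.
\end{thm}
\begin{proof}
The average of $j_\infty(|\omega-y|)$ over $|y|=s$ tends to infinity as $s\downarrow1$. Since $j_R\to j_\infty$ locally uniformly, we can choose a large radius $r_0$ and smooth radial functions $\eta_1,\eta_2\ge0$ of integral one with the following properties. They are compactly supported in $|x|<r_0$ and $|x|>r_0$, respectively, and the values $J_i$ of $j*\eta_i$ on $|x|=r_0$ satisfy $0<J_1<J_2$. Put
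\[
\varphi_0=\eps\chi_T\,(r_0^2-|x|^2)e^{-|x|^2}-(1-\chi_T)\,c^{-1}|x|^\gamma j(|x|),\qquad T>r_0 .
\]
This function is positive for $|x|<r_0$, negative for $|x|>r_0$, and has a simple zero in between. Since $\gamma<\alpha$, its $L^1$ and $C^2$ norms tend to zero as $\eps\to0$ and $T\to\infty$.

Let $\varphi=\varphi_0+a_1\eta_1-a_2\eta_2$. The conditions $\int\varphi=1$ and $L\varphi=0$ on $|x|=r_0$ read
\[
a_1-a_2=1-\int\varphi_0,\qquad a_1J_1-a_2J_2=L\varphi_0(r_0\omega).
\]
For small $\varphi_0$ the solution is close to $(J_2,J_1)/(J_2-J_1)$, so $a_1,a_2>0$. Then $\varphi\in L^1\cap L^\infty$ vanishes only on $|x|=r_0$, to first order, and the smooth function $L\varphi$ vanishes there too. Hence $V=-L\varphi/\varphi$ is smooth.

The proof of Theorem \ref{exact}(2) applies to $u_R=R^d\varphi(R\,\cdot)$, because $\|u_R\|_1$ is constant and $\int_{B_\delta}u_R\to1$. It gives $V\varphi\sim j$, that is, $V\sim-c|x|^{-\gamma}$. In particular, $V$ is bounded and $\varphi$ lies in the domain of $L$. By \eqref{univ}, the functions $L_Ru_R$ and $\varphi(R\,\cdot)/\varphi(R\omega)$ are bounded in every $C^n$ norm near the unit sphere, and the latter stays away from zero. So $R^\gamma V(R\,\cdot)$ is bounded in all these norms. Its uniform convergence to $-c|y|^{-\gamma}$ therefore extends to all derivatives, which is \eqref{symbol}.
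\end{proof}

\begin{rmk}
We have not classified the decay of eigenfunctions with nodes. For positive solutions, we have not determined the asymptotics of $\varphi$ when $\alpha=2$, $j$ is not exponentially light and $\limsup V/\psi\ge c^*$. When Assumption \ref{RV} fails, we prove only the threshold in Theorem \ref{general}.
\end{rmk}

\end{document}
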